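\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{problem}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Fl}{\overline{\mathbb{F}}_{\ell}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Fundamental groups of Fano schemes of Fermat hypersurfaces of degree $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

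\begin{abstract}
We study the \'etale fundamental group of the variety of maximal linear
spaces on the Fermat hypersurface of degree $q+1$ in $\PP^{2d}$, when $q$ is
a power of the characteristic and $d\geq2$. For a complex cubic threefold,
A.~Collino showed that the analogous group is abelian up to a subgroup of
order two. We prove that this behaviour persists exactly when $q=2$, and we
compute the group in that case. For all $q$, we give the numbers of
generators and relations of its pro-$\ell$ quotients and a presentation of
its unipotent completion. When $q\geq3$, these quotients are
Golod--Shafarevich groups with non-abelian free quotients, and no open
subgroup has the pro-$\ell$ completion of a K\"ahler group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraic closure of $\FF_p$ and let $q$ be a power of $p$. For
$d\geq1$, consider the Fermat hypersurface
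\[
X_0^{q+1}+\dots+X_{2d}^{q+1}=0
\]
in $\PP^{2d}_k$. The $(d-1)$-planes that it contains form a smooth projective
variety $Y_d$ of dimension $d$. For $d=1$ this is the Hermitian curve $C$, of
genus $q(q-1)/2$. In general, $Y_d$ is the closure of a Deligne--Lusztig
variety of a finite unitary group. When $q=p$ is odd, it is also, up to
universal homeomorphism, an irreducible component of the Rapoport--Zink space
that uniformizes the supersingular locus of a Shimura variety for $GU(2d,1)$
at an inert prime \cite{VW}.

\medskip

When $q=d=2$, we recover the Fano surface of lines on a cubic threefold. Over
the complex numbers, the fundamental group of such a surface was found by
A.~Collino in \cite{Col}:

\begin{thm}\label{collino}
The fundamental group of the Fano surface of a smooth complex cubic threefold
is a central extension of $\ZZ^{10}$ by $\ZZ/2\ZZ$.
\end{thm}

R.~Cheng showed in \cite{Cheng} that a large part of the geometry of cubic
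threefolds carries over to all $q$ and $d$. In particular, he related the
Albanese variety of $Y_d$ to an intermediate Jacobian of the hypersurface.
This analogy leads to the following problem.

\begin{problem}\label{pb}
Let $d\geq2$. Is $\pi_1(Y_d)$ abelian up to a finite group, as in theorem
\ref{collino}? If not, how far is it from being abelian?
\end{problem}

The cohomology of $Y_d$ is known, by work of G.~Lusztig \cite{Lus}, J.~Muller
\cite{Mul} and R.~Cheng \cite{Cheng}. Fundamental groups have been determined
for the related class of period domains over finite fields, by S.~Orlik
\cite{Orl}. We know of no earlier treatment of problem \ref{pb}, and we have
not seen it stated in print.

\medskip

In this article, we show that the first question has a positive answer exactly
when $q=2$. Put
\[
\gamma=q(q-1),\qquad m=\frac{q^{2d}-1}{q^2-1}.
\]

\begin{thm*}
Let $d\geq2$ and let $\ell\neq p$ be a prime.
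\begin{enumerate}
\item The group $\pi_1(Y_d)$ is topologically generated by $m$ copies of
$\pi_1(C)$, and it maps onto their direct product.
\item If $q=2$, this map is an isomorphism. Thus
$\pi_1(Y_d)\simeq\prod_{\ell'\neq2}\ZZ_{\ell'}^{2m}$.
\item A minimal presentation of the maximal pro-$\ell$ quotient of
$\pi_1(Y_d)$ has $\gamma m$ generators and $\gamma m(m-1)+m$ relations.
\item If $q\geq3$, this quotient is a Golod--Shafarevich group and maps onto a
non-abelian free pro-$\ell$ group. The map in (1) then has infinite kernel.
\item If $q\geq3$, no open subgroup of $\pi_1(Y_d)$ has the same pro-$\ell$
completion as the fundamental group of a compact K\"ahler manifold.
\end{enumerate}
\end{thm*}

We also give an explicit presentation of the Lie algebra of the unipotent
completion (theorem \ref{lie}). For $q\geq3$, we do not determine the whole
profinite group.

\medskip

The argument runs as follows. Exactly $m$ of the standard Hermitian curves in
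$Y_d$ pass through a given $\FF_{q^2}$-point, and an induction on the boundary
of an affine cell shows that they generate the fundamental group. The variety
$Y_d$ projects onto each of them. These projections are a form of Lusztig's
description of the quotient of a Coxeter variety by a unipotent radical
\cite{Lus}. The relations are counted on the affine cell, which is an
Artin--Schreier covering of affine space. Finally, Frobenius acts on $H^1$ by
a scalar. It therefore grades the unipotent completion, and this forces all
the relations to be quadratic.

\medskip

The proof of (5) borrows an idea of R.~van Dobben de Bruyn \cite{vDdB}, who
constructed a variety that is not dominated by any liftable one: in
characteristic zero the fundamental group detects pencils of genus at least
two, and a supersingular variety can have too many of them. Another
obstruction to lifting, also expressed through the fundamental group, is due
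to H.~Esnault, V.~Srinivas and J.~Stix \cite{ESS}. In their example, an open
subgroup is the fundamental group of a curve.

\medskip

Section 1 describes the affine cell and its boundary. Section 2 deals with the
Hermitian curves and proves (1). Cup products are computed in section 3.
Section 4 treats \'etale coverings and proves (5). The presentations and the
proof of the main theorem are in section 5.

\section*{Notations}

\begin{enumerate}
\item We write $\kappa=\FF_{q^2}$. The letter $\ell$ denotes a prime
\textbf{different from} $p$. Unless stated otherwise, varieties are over $k$
and cohomology has coefficients in $\Ql$. Tate twists are ignored.

\item $V$ is a $k$-vector space with basis $e_1,\dots,e_d,v,f_1,\dots,f_d$. It
carries the form $\beta$, $q$-semilinear in the first variable and linear in
the second, whose only nonzero values on the basis are
\[
\beta(e_i,f_i)=\beta(f_i,e_i)=\beta(v,v)=1.
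\]

\item A vector or subspace of $V$ is \emph{rational} if it is defined over
$\kappa$. On rational vectors, $\beta$ is a nondegenerate hermitian form. Its
unitary group is denoted by $U(V)$. Such a form has an orthonormal basis, so
$\beta(u,u)=0$ defines the Fermat hypersurface. The left and right orthogonals
of a rational subspace $W$ agree and are denoted by $W^\perp$.

\item $Y=Y_d$ is the scheme of $d$-dimensional subspaces of $V$ on which
$\beta$ vanishes. It is the Fano scheme of the introduction, because the
monomials $t_i^qt_j$ are linearly independent. By convention, $Y_0$ is a
point.

\item The base point of $Y$ is $U_0=\langle f_1,\dots,f_d\rangle$, and we
write $\pi=\pi_1(Y,U_0)$.

\item If $W$ is a rational totally isotropic subspace, we put
$Y_W=\{U\in Y,\ U\supset W\}$. Passing to $W^\perp/W$ identifies $Y_W$ with
$Y_{d-\dim W}$.

\item $\XX$ is the set of rational totally isotropic subspaces of dimension
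$d-1$. The group $U(V)$ acts transitively on it. For $x\in\XX$, the Hermitian
curve $Y_x$ is denoted by $C_x$. The subset $\XX_0\subset\XX$ consists of the
$m$ rational hyperplanes of $U_0$.

\item $C^\circ$ is the affine curve $b^q+b+a^{q+1}=0$. It is the complement of
one point in $C$. The group $Z_1=\{z\in k,\ z^q+z=0\}$ acts on it by
translation of $b$, and $C/Z_1=\PP^1$.

\item From section 2 on, \textbf{we assume $d\geq2$}.
\end{enumerate}

\section{The Fano scheme}

\subsection{Smoothness}

The Grassmannian of $d$-dimensional subspaces of $V$ has dimension $d(d+1)$.
Let $U\in Y$ have basis $u_1,\dots,u_d$. Near $U$, the scheme $Y$ is defined
by the $d^2$ equations $\beta(u_i+t_i,u_j+t_j)=0$, where the $t_i$ lie in a
complement of $U$. Their linear parts are the $\beta(u_i,t_j)$, which are
independent since $\beta$ is nondegenerate. Hence $Y$ is smooth and
projective, of pure dimension $d$.

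\subsection{The affine cell}

Let $Y^\circ\subset Y$ be the open subset where $U\cap U_0^\perp=0$. A point
of $Y^\circ$ has a unique basis of the form
\[
u_i=e_i+a_iv+\sum_jb_{ij}f_j.
\]
In these coordinates, the equations of $Y^\circ$ are
\begin{equation}\label{cell}
b_{ij}^q+b_{ji}+a_i^qa_j=0,\qquad1\leq i,j\leq d.
\end{equation}
The map $b\mapsto(b_{ij}^q+b_{ji})$ is an \'etale isogeny of the additive group
of matrices. Its kernel is the group $Z$ of skew-hermitian matrices over
$\kappa$, of order $q^{d^2}$. Thus $a:Y^\circ\to\Af^d$ is a $Z$-torsor.

We embed $Z$ in $U(V)$ by letting $z$ send $e_i$ to $e_i+\sum_jz_{ij}f_j$ and
fix $U_0^\perp$ pointwise. This extends the action of $Z$ to $Y$. It preserves
$C_x$ for every $x\in\XX_0$.

\subsection{The boundary}

The closed subset $D=Y\setminus Y^\circ$ is the zero locus of a Pl\"ucker
coordinate. In particular, it supports an ample divisor.

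\begin{lem}\label{boundary}
The set $D$ is the union of the $Y_L$, where $L$ runs through the $m$ rational
lines of $U_0$.
\end{lem}

\begin{proof}
Each $Y_L$ is contained in $D$. Conversely, let $U\in D$ and put
$W=U\cap U_0^\perp\neq0$. For $f\in U_0$ we have
$\beta(cv+f,cv+f)=c^{q+1}$, so $W\subset U_0$. Let $\overline U$ be the image
of $U$ in $V/U_0^\perp$. It has dimension $d-\dim W$.

View $W$ and $\overline U$ as subspaces of $k^d$, using the bases $(f_i)$ and
$(e_i)$. For $w\in W$ and $u\in\overline U$, the isotropy of $U$ gives
$\sum w_i^qu_i=0$ and $\sum u_i^qw_i=0$. Comparing dimensions, we find
\[
\overline U=\operatorname{Ann}(W^{(q)}),\qquad
\overline U^{(q)}=\operatorname{Ann}(W)
\]
for the standard pairing on $k^d$. It follows that $W^{(q^2)}=W$. So $W$ is
rational and contains a rational line.
\end{proof}

\begin{cor}\label{connected}
The variety $Y$ is connected.
\end{cor}

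\begin{proof}
By induction on $d$, the $Y_L$ are connected. They all contain $U_0$, so $D$
is connected. Every component of $Y$ meets $D$, since $D$ supports an ample
divisor.
\end{proof}

\section{Hermitian curves}

\subsection{Generators}

\begin{prop}\label{generation}
The images of the groups $\pi_1(C_x,U_0)$, for $x\in\XX_0$, generate $\pi$
topologically.
\end{prop}

\begin{proof}
The statement is trivial for $d=1$. By induction, it is enough to show that
the groups $\pi_1(Y_L,U_0)$ generate $\pi$, where $L$ is as in lemma
\ref{boundary}.

Suppose that they lie in a proper open subgroup. We obtain a connected \'etale
covering $g:Y'\to Y$ of degree $>1$, a point $s$ above $U_0$, and sections
$\sigma_L:Y_L\to Y'$ passing through $s$. The intersection
$Y_L\cap Y_{L'}=Y_{L+L'}$ is connected and contains $U_0$. Hence $\sigma_L$
and $\sigma_{L'}$ agree on it. It follows that $g^{-1}(D)$ is the disjoint
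union of the two nonempty closed sets
\[
\bigcup_L\sigma_L(Y_L)\qquad\text{and}\qquad
\bigcup_L\left(g^{-1}(Y_L)\setminus\sigma_L(Y_L)\right).
\]
But $g^{-1}(D)$ supports an ample divisor on a smooth connected projective
variety of dimension $\geq2$, so it is connected (\cite{Har}, III.7.9). This
is a contradiction.
\end{proof}

\subsection{The maps $\varphi_x$}

Let $x\in\XX$. Consider the open subset of $Y$ where $U+x^\perp=V$ and
$U\cap x=0$. On this subset, $U\cap x^\perp$ is a line not contained in $x$,
and we put
\begin{equation}\label{phi}
\varphi_x(U)=(U\cap x^\perp)+x\in C_x.
\end{equation}

We write this map in coordinates when $x\in\XX_0$. There is a nonzero
$\lambda\in\kappa^d$, unique up to a scalar, such that
$x=U_0\cap e_\lambda^\perp$ with $e_\lambda=\sum\lambda_ie_i$. Then
$x^\perp=\langle e_\lambda\rangle+U_0^\perp$. For $U\in Y^\circ$, the line
$U\cap x^\perp$ is spanned by $\sum\lambda_iu_i$. So $\varphi_x$ is defined on
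$Y^\circ$, and it is the map
\begin{equation}\label{phicoord}
Y^\circ\longrightarrow C_x\setminus\{U_0\}\simeq C^\circ,\qquad
(a,b)\longmapsto\Big(\sum_i\lambda_ia_i,\ \sum_{i,j}\lambda_i\lambda_j^qb_{ij}\Big).
\end{equation}
An element $z\in Z$ acts on $C_x$ as the translation by
$\sum\lambda_i\lambda_j^qz_{ij}\in Z_1$. We denote by $Z_x$ the kernel of this
action.

The curve $C_x$ has positive genus, so it embeds in its Jacobian. By Weil's
theorem, a rational map from a smooth variety to an abelian variety is defined
everywhere. Therefore \eqref{phi} extends to a morphism
\[
\varphi_x:Y\longrightarrow C_x
\]
defined over $\kappa$. By transitivity this holds for every $x\in\XX$, and we
have $g\circ\varphi_x=\varphi_{gx}\circ g$ for $g\in U(V)$. If $x\in\XX_0$,
then $\varphi_x(U_0)=U_0$, because $U_0$ is the only point of $C_x$ fixed by
$Z$.

\begin{prop}\label{restriction}
Let $x,y\in\XX_0$.
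\begin{enumerate}
\item If $y\neq x$, then $\varphi_x$ is constant on $C_y$.
\item The restriction $\varphi_x:C_x\to C_x$ is finite and purely inseparable.
\end{enumerate}
\end{prop}

\begin{proof}
After a change of basis in $GL_d(\kappa)$, we may assume that $x$ corresponds
to $\lambda=(1,0,\dots,0)$ and, in (1), that $y$ corresponds to
$(0,1,0,\dots,0)$. Then $Z_x=\{z,\ z_{11}=0\}$. This group acts on $C_y$
through $z_{22}$, so $C_y/Z_x=\PP^1$. The map $\varphi_x$ is $Z_x$-invariant
and $C_x$ has positive genus. This proves (1).

By \eqref{cell}, the map $Y^\circ\to C^\circ\times\Af^{d-1}$ given by
$((a_1,b_{11}),a_2,\dots,a_d)$ is a connected torsor under the $p$-group
$Z_x$. The group $\pi_1(C^\circ\times\Af^{d-1})$ maps onto $\pi_1(C_x)$. Hence
the image of $\varphi_{x*}:\pi\to\pi_1(C_x)$ is a normal subgroup whose
quotient is a $p$-group.

The covering $C\to C/Z_1=\PP^1$ is totally ramified at one point and \'etale
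elsewhere. By the Deuring--Shafarevich formula, $C$ has $p$-rank zero. So
$\pi_1(C)$ has no nontrivial $p$-group quotient, and $\varphi_{x*}$ is
surjective.

By (1) and proposition \ref{generation}, the restriction of $\varphi_x$ to
$C_x$ is already surjective on fundamental groups. In particular, it is not
constant. Its separable part is a map between curves of the same positive
genus, so it is \'etale by the Riemann--Hurwitz formula. Being surjective on
fundamental groups, it has degree one.
\end{proof}

\begin{cor}\label{product}
The homomorphism
\[
\Phi=(\varphi_{x*}):\pi\longrightarrow\prod_{x\in\XX_0}\pi_1(C_x)
\]
maps each $\pi_1(C_x)$ isomorphically onto the factor of index $x$. In
particular, it is surjective. The kernel of $\varphi_{x*}$ is the closed
normal subgroup generated by the $\pi_1(C_y)$, for $y\in\XX_0\setminus\{x\}$.
\end{cor}

\begin{proof}
A finite purely inseparable map induces an isomorphism on fundamental groups.
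This gives the first assertion. The normal subgroup of the statement lies in
the kernel of $\varphi_{x*}$. The quotient of $\pi$ by this subgroup is the
image of $\pi_1(C_x)$, on which $\varphi_{x*}$ is injective.
\end{proof}

\subsection{Opposite subspaces}

We call $x,x'\in\XX$ \emph{opposite} if $x\cap x'^\perp=0$.

\begin{lem}\label{opposite}
\ \begin{enumerate}
\item If $x$ and $x'$ are opposite, then $\varphi_{x'}:C_x\to C_{x'}$ is an
isomorphism.
\item Let $f\in U_0$ be a nonzero rational vector and let
$x'=\langle e_1,\dots,e_d\rangle\cap f^\perp$. An element $x\in\XX_0$ is
opposite to $x'$ if and only if $f\notin x$. In particular, any two elements
of $\XX_0$ have a common opposite.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the space $x\oplus x'$ is nondegenerate. Let $V'$ be its orthogonal. A
point of $C_x$ is of the form $x\oplus L$, where $L$ is an isotropic line of
$V'$. Formula \eqref{phi} applies at this point and gives $x'\oplus L$. For
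(2), observe that $U_0\cap x'^\perp=\langle f\rangle$, and that a vector space
is not the union of two hyperplanes.
\end{proof}

\section{Cohomology}

In this section, the coefficient field is either $\Ql$ or $\Fl$. The Betti
numbers that we find are known (\cite{Cheng,Mul}). We need them with torsion
coefficients, together with the cup product.

\subsection{Cohomology of the affine cell}

Fix a nontrivial character $\psi$ of $Z_1$. To a hermitian matrix $h$ of size
$d$ over $\kappa$, we attach the character
\[
z\longmapsto\psi\Big(\sum h_{ij}z_{ij}\Big)
\]
of $Z$. Every character of $Z$ is obtained exactly once. Let
$E_h\subset H^\bullet(Y^\circ)$ be the corresponding isotypic part. Since $Z$
is a $p$-group, $H^\bullet(Y^\circ)$ is the direct sum of the $E_h$. The cup
product maps $E_h\otimes E_{h'}$ to $E_{h+h'}$.

\begin{prop}\label{Eh}
If $h$ has rank $s$, then $E_h$ is concentrated in degree $s$ and has
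dimension $q^s$. If $h_1,h_2$ have rank one and $h_1+h_2$ has rank two, the
cup product $E_{h_1}\otimes E_{h_2}\to E_{h_1+h_2}$ is an isomorphism.
\end{prop}

\begin{proof}
Put $h(a)=\sum h_{ij}a_ia_j^q$. By \eqref{cell}, the function
$w=\sum h_{ij}b_{ij}$ satisfies $w^q+w=-h(a)$. Hence
$E_h=H^\bullet(\Af^d,\mathcal L_h)$, where $\mathcal L_h$ is the
Artin--Schreier sheaf defined by this equation and by $\psi$. We have
$\mathcal L_h\otimes\mathcal L_{h'}=\mathcal L_{h+h'}$.

After a $\kappa$-linear change of variables,
$h(a)=a_1^{q+1}+\dots+a_s^{q+1}$. Then $\mathcal L_h$ is the exterior product
of $d-s$ constant sheaves and of $s$ copies of a rank one sheaf on $\Af^1$
with Swan conductor $q+1$ at infinity. The latter has cohomology only in
degree one, of dimension $q$ by the Grothendieck--Ogg--Shafarevich formula.
The first assertion follows from the K\"unneth formula (\cite{SGA45},
Th.~finitude, 1.11). So does the second, since we can choose the variables so
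that $h_1(a)=a_1^{q+1}$ and $h_2(a)=a_2^{q+1}$.
\end{proof}

\begin{cor}\label{betticell}
We have $\dim H^1(Y^\circ)=\gamma m$ and $\dim H^2(Y^\circ)=\gamma m(m-1)$.
The space $H^2(Y^\circ)$ is spanned by cup products of classes of degree one.
\end{cor}

\begin{proof}
There are $(q-1)m$ hermitian matrices of rank one. The number of planes in
$\kappa^d$ is $m(m-1)/(q^2(q^2+1))$. The number of invertible hermitian
matrices of size two is
\[
q^4-1-(q-1)(q^2+1)=\gamma(q^2+1).
\]
So there are $\gamma m(m-1)/q^2$ hermitian matrices of size $d$ and rank two.
Each of them is a sum of two matrices of rank one.
\end{proof}

\subsection{Cohomology of $Y$}

For $x\in\XX$, put $H_x=\varphi_x^*H^1(C_x)$, and let $\xi_x\in H^2(Y)$ be the
pull-back of the class of a point. The cup product on $H_x$ is a symplectic
form with values in the line spanned by $\xi_x$. We write
\[
r=\gamma m(m-1)+m.
\]

\begin{prop}\label{cohY}
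\ \begin{enumerate}
\item We have $H^1(Y)=\bigoplus_{x\in\XX_0}H_x$, and the restriction
$H^1(Y)\to H^1(Y^\circ)$ is an isomorphism. For $x\in\XX_0$, the restriction
to $C_x$ is bijective on $H_x$ and zero on the other summands.
\item The restriction
$H^2(Y)\to H^2(Y^\circ)\oplus\bigoplus_{x\in\XX_0}H^2(C_x)$ is an isomorphism.
The space $H^2(Y)$ has dimension $r$ and is spanned by cup products of classes
of degree one.
\end{enumerate}
\end{prop}

\begin{proof}
The last assertion of (1) follows from proposition \ref{restriction}. It shows
that the sum of the $H_x$ is direct, of dimension $\gamma m$. Now $H^1(Y)$
injects into $H^1(Y^\circ)$, which has dimension $\gamma m$. This proves (1).

By (1) and corollary \ref{betticell}, the span of the cup products maps onto
$H^2(Y^\circ)$. For $x\in\XX_0$, the class $\xi_x$ is a cup product. It
vanishes on $Y^\circ$ by \eqref{phicoord}. It has degree zero on $C_y$ for
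$y\neq x$, and its degree on $C_x$ is a power of $p$. Therefore the span of
the cup products maps onto the target in (2), which has dimension $r$.

On the other hand, $D$ has $m$ irreducible components. So $H^2_D(Y)$ has
dimension $m$ by purity, and $\dim H^2(Y)\leq r$.
\end{proof}

\subsection{Endomorphisms}

We return to coefficients in $\Ql$.

\begin{prop}\label{scalar}
An endomorphism of $H^1(Y)$ that preserves $H_x$ for every $x\in\XX$ is a
scalar.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the algebra of such endomorphisms. It is normalized by
$U(V)$. For $y\in\XX_0$, let $\rho_y:H^1(Y)\to H^1(C_y)$ be the restriction.
By proposition \ref{cohY}, it is surjective and its kernel is stable under
$\mathcal A$. So each $A\in\mathcal A$ induces an endomorphism $A_y$ of
$H^1(C_y)$.

We claim that $A_y=0$ implies $A=0$. Let $y'\in\XX_0$, and choose $x'$ opposite
to both $y$ and $y'$. By lemma \ref{opposite}, the maps $\rho_y$ and
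$\rho_{y'}$ are bijective on $H_{x'}$. Hence $A$ vanishes on $H_{x'}$, and
then $A_{y'}=0$. Since the $\rho_{y'}$ are jointly injective, the claim
follows.

Now take $x=\langle f_2,\dots,f_d\rangle$ and
$y=\langle f_1,f_3,\dots,f_d\rangle$. Let $B\subset U(V)$ be the group of
elements that fix $e_i,f_i$ for $i\geq2$, preserve the line
$\langle f_1\rangle$, and act trivially on $f_1^\perp/\langle f_1\rangle$. It
fixes $C_y$ pointwise. So for $g\in B$ we have $(gAg^{-1})_y=A_y$, and the
claim shows that $A$ commutes with $B$.

The group $B$ preserves $C_x$. On $C_x\setminus\{U_0\}=C^\circ$, it contains
the transformations
\[
(a,b)\longmapsto(a+\alpha,\ b-\alpha^qa+\zeta),\qquad
(a,b)\longmapsto(ta,\ t^{q+1}b),
\]
where $\alpha\in\kappa$, $\zeta^q+\zeta+\alpha^{q+1}=0$ and
$t\in\kappa^\times$. Those of the first kind form a central extension of
$\kappa$ by $Z_1$, with commutator $\pm(\alpha^q\alpha'-\alpha\alpha'^q)$. The
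composite of this commutator with any nontrivial character of $Z_1$ is a
nondegenerate pairing on $\kappa$. So an irreducible representation of this
extension that is nontrivial on $Z_1$ has dimension $q$.

By the computation in the proof of proposition \ref{Eh}, $H^1(C_x)$ is the sum
of the eigenspaces of the $q-1$ nontrivial characters of $Z_1$, and each has
dimension $q$. These eigenspaces are thus irreducible and pairwise
non-isomorphic. The transformations of the second kind permute them
transitively. Hence $B$ acts irreducibly on $H^1(C_x)$, and $A_x$ is a scalar
$c$ by Schur's lemma. The claim, applied to $A-c$ and $x$, gives $A=c$.
\end{proof}

\section{\'Etale coverings}

\subsection{Pencils}

\begin{lem}\label{pencil}
Let $T$ be a smooth connected projective variety of dimension $d\geq2$, and
let $f:T\to S$ be a morphism onto a smooth curve with
$f_*\mathcal O_T=\mathcal O_S$. Let $\xi$ be the class of a fibre. Then
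\[
\{\alpha\in H^1(T),\ \alpha\cup\xi=0\}=f^*H^1(S).
\]
\end{lem}

\begin{proof}
The right hand side is contained in the left, since $H^3(S)=0$.

Let $\eta$ be a very ample class. Cutting a fibre with $d-2$ general
hyperplanes, we get an effective cycle $\sum n_j\Gamma_j$ of class
$\xi\eta^{d-2}$. Let $J_j$ be the Jacobian of the normalization of $\Gamma_j$,
with its principal polarization $\Theta_j$. Put
$P=\operatorname{Pic}^0(T)_{red}$ and identify $H^1(T)$ with the Tate module
of $P$, tensored with $\Ql$. The form
\[
(\alpha,\alpha')\longmapsto\alpha\cup\alpha'\cup\xi\eta^{d-2}
\]
is the pull-back, under $P\to\prod J_j$, of the Weil pairing of the
polarization $(n_j\Theta_j)_j$. A polarization restricts to a polarization on
any abelian subvariety. So the radical of the form is the Tate module of the
reduced neutral component $P_0$ of the kernel of $P\to\prod J_j$.

Let $g:T\to P^\vee\to P_0^\vee$ be induced by the Albanese map. The radical is
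then $g^*H^1(P_0^\vee)$, and $g$ contracts every $\Gamma_j$. If $\theta$ is an
ample class on $P_0^\vee$, we deduce $g^*\theta\cdot\xi\cdot\eta^{d-2}=0$.
Hence $g$ contracts every fibre of $f$, and it factors through $S$. Thus the
radical lies in $f^*H^1(S)$. It contains every $\alpha$ such that
$\alpha\cup\xi=0$.
\end{proof}

Let $\widetilde Y\to Y$ be a connected Galois \'etale covering with group
$\Delta$. For $x\in\XX$, define a $\Delta$-module by
\[
\widetilde H_x=\{\alpha\in H^1(\widetilde Y),\ \alpha\cup\xi_x=0\}.
\]

\begin{lem}\label{action}
The kernel of $\varphi_{x*}$ acts trivially on $\widetilde H_x$, and
$\widetilde H_x^\Delta=H_x$.
\end{lem}

\begin{proof}
Using the action of $U(V)$, we may assume $x\in\XX_0$. Let
$\widetilde Y\to S\to C_x$ be the Stein factorization of the map induced by
$\varphi_x$. Let $S'\to C_x$ be the separable part of $S\to C_x$. The group
$\Delta$ acts on $S'$ over $C_x$, and lemma \ref{pencil} gives
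$\widetilde H_x=H^1(S)=H^1(S')$.

Let $\widetilde C$ be a connected component of the inverse image of
$C_x\subset Y$. By proposition \ref{restriction}, the map
$\widetilde C\to C_x$ induced by $\varphi_x$ is an \'etale covering followed
by a purely inseparable map. So its separable part is \'etale. Since this map
factors through $S'$, the covering $S'\to C_x$ is \'etale.

Let $y\in\XX_0\setminus\{x\}$. The image of $\pi_1(C_y)$ in $\Delta$
stabilizes a connected component of the inverse image of $C_y$. This component
maps to a point of $S'$. An automorphism of a connected \'etale covering that
fixes a point is trivial, so $\pi_1(C_y)$ acts trivially on $S'$. The first
assertion now follows from corollary \ref{product}.

If $\widetilde Y=Y$, then $\widetilde C\to C_x$ is purely inseparable and
$S'=C_x$. Thus $H_x$ is the kernel of the cup product with $\xi_x$ on
$H^1(Y)$. This is the second assertion, because
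$H^\bullet(\widetilde Y)^\Delta=H^\bullet(Y)$.
\end{proof}

\begin{prop}\label{intersection}
Let $x'=\langle e_2,\dots,e_d\rangle$. Inside $H^1(\widetilde Y)$, we have
\[
\widetilde H_{x'}\cap\sum_{x\in\XX_0}\widetilde H_x=H_{x'}.
\]
\end{prop}

\begin{proof}
The left hand side contains $H_{x'}$ by proposition \ref{cohY}. Let $\tau$ be
one of its irreducible constituents. Then $\tau$ occurs in
$\widetilde H_{x'}$, and in $\widetilde H_x$ for some $x\in\XX_0$.

By lemma \ref{opposite}, there are $q^{2d-2}\geq2$ elements of $\XX_0$
opposite to $x'$. Choose such an element $y\neq x$. The group $\pi_1(C_y)$
lies in the kernel of $\varphi_{x*}$. By lemma \ref{action}, $\tau$ is trivial
on $\pi_1(C_y)$ and on the kernel of $\varphi_{x'*}$. These two subgroups
generate $\pi$, since $\varphi_{x'}:C_y\to C_{x'}$ is an isomorphism. Hence
$\tau$ is trivial, and the left hand side lies in
$\widetilde H_{x'}^\Delta=H_{x'}$.
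\end{proof}

\subsection{K\"ahler groups}

We use the isotropic subspace theorem of F.~Catanese (\cite{Cat}, theorem
1.10; see also \cite{DPS}).

\begin{thm}\label{catanese}
Let $M$ be a compact K\"ahler manifold. Let $\alpha,\alpha'\in H^1(M,\CC)$ be
linearly independent classes with $\alpha\cup\alpha'=0$. There is a
holomorphic map $f:M\to S$ with connected fibres, onto a curve of genus at
least two, such that $\alpha,\alpha'\in f^*H^1(S,\CC)$.
\end{thm}

The subspaces $f^*H^1(S,\CC)$ are Hodge substructures. Two of them are either
equal or have zero intersection. Indeed, a nonzero intersection contains a
nonzero holomorphic form, and this form determines the fibres.

\begin{thm}\label{kahler}
Assume $q\geq3$, and let $Y'\to Y$ be a connected finite \'etale covering. The
maximal pro-$\ell$ quotient $G'$ of $\pi_1(Y')$ is not the pro-$\ell$
completion of the fundamental group of a compact K\"ahler manifold.
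\end{thm}

\begin{proof}
Suppose that $M$ is such a manifold. With coefficients in $\ZZ/\ell^n\ZZ$, the
maps from $H^i(G')$ to $H^i(Y')$ and to $H^i(M)$ are bijective for $i=1$ and
injective for $i=2$. Pass to the limit and fix an isomorphism $\Ql\simeq\CC$.
We obtain an identification $H^1(Y')=H^1(M,\CC)$ under which the two cup
products have the same kernel in $\bigwedge^2H^1$.

Let $x\in\XX$. The space $H_x\subset H^1(Y')$ is symplectic of dimension
$\gamma\geq6$. So any two nonzero vectors of $H_x$ are orthogonal to a third
one, which lies outside their span. By theorem \ref{catanese} and the remark
following it, $H_x$ is contained in a single subspace $N_x=f^*H^1(S,\CC)$. The
cup product on $\bigwedge^2N_x$ has rank at most one.

Let $\widetilde Y\to Y$ be a Galois covering that dominates $Y'$. We check
that $N_x\subset\widetilde H_x$. Given $\alpha\in N_x$, there is a nonzero
$u\in H_x$ with $\alpha\cup u=0$. There is then $u'\in H_x$ with
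$u\cup u'=\xi_x$, and we get $\alpha\cup\xi_x=0$ in $H^3(Y')$.

Thus $H_x\subset N_x\subset\widetilde H_x$ for all $x\in\XX$. For
$x'=\langle e_2,\dots,e_d\rangle$, propositions \ref{cohY} and
\ref{intersection} give
\[
H_{x'}=N_{x'}\cap\sum_{x\in\XX_0}N_x.
\]
Hence $H_{x'}$ is a Hodge substructure of $H^1(M,\CC)$. The same argument
applies after any change of basis in $U(V)$, so this holds for every
$x'\in\XX$. The sum $H^1(Y)$ of these spaces is then a nonzero Hodge
substructure too. The projection onto its $(1,0)$-part preserves every
$H_{x'}$, and its rank is half the dimension of $H^1(Y)$. This contradicts
proposition \ref{scalar}.
\end{proof}

\begin{cor}
Assume $q\geq3$. A smooth proper $k$-variety whose fundamental group is
isomorphic to an open subgroup of $\pi$ has no smooth proper lifting to
characteristic zero.
\end{cor}

\begin{proof}
Specialization is an isomorphism on maximal pro-$\ell$ quotients
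(\cite{SGA1}, X.3.9). A smooth proper variety in characteristic zero has the
geometric fundamental group of a smooth projective complex variety, by
resolution of singularities and birational invariance. So a lifting would
contradict theorem \ref{kahler}.
\end{proof}

\section{The fundamental group}

\subsection{The pro-$\ell$ quotient}

Let $G$ be the maximal pro-$\ell$ quotient of $\pi$. The minimal numbers of
generators and relations of a pro-$\ell$ group are the dimensions of its $H^1$
and $H^2$ with coefficients in $\FF_\ell$ (\cite{Ser}, I.4).

\begin{thm}\label{presentation}
We have $\dim H^1(G,\FF_\ell)=\gamma m$ and $\dim H^2(G,\FF_\ell)=r$.
\end{thm}

\begin{proof}
The first equality follows from proposition \ref{cohY}.

Let $G^\circ$ be the maximal pro-$\ell$ quotient of $\pi_1(Y^\circ)$. The
space $H^2(G^\circ,\FF_\ell)$ injects into $H^2(Y^\circ,\FF_\ell)$. By
corollary \ref{betticell}, $G^\circ$ has a presentation with $\gamma m$
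generators and at most $\gamma m(m-1)$ relations. By purity of the branch
locus, $G$ is the quotient of $G^\circ$ by the inertia groups of the $m$
components of $D$. These groups are procyclic, since $\ell\neq p$. Hence
$\dim H^2(G,\FF_\ell)\leq r$.

Conversely, the map $H^2(G,\FF_\ell)\to H^2(Y,\FF_\ell)$ is surjective,
because its target is spanned by cup products. The target has dimension $r$.
\end{proof}

\subsection{The grading by Frobenius}

Let $\fg$ be the Lie algebra of the unipotent completion of $G$ over $\Ql$.
Write $\gr\fg$ for its associated graded for the lower central series. By
propositions \ref{Eh} and \ref{cohY},
\[
\gr^1\fg=H^1(Y)^\vee=\bigoplus_{x\in\XX_0}H_x^\vee
=\bigoplus_{\operatorname{rk}h=1}E_h^\vee.
\]
We define elements of degree two in the free Lie algebra on this space. For
$x\in\XX_0$, let $\omega_x\in\bigwedge^2H_x^\vee$ be the symplectic form of
$H_x$. For $h$ of rank two and $\varepsilon\in E_h^\vee$, put
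\[
R(h,\varepsilon)=\sum_{\{h_1,h_2\}}[\varepsilon_{h_1,h_2}].
\]
The sum is over the unordered pairs of hermitian matrices of rank one with
$h_1+h_2=h$. The tensor
$\varepsilon_{h_1,h_2}\in E_{h_1}^\vee\otimes E_{h_2}^\vee$ is the composite of
$\varepsilon$ with the cup product, and $[\ ]$ denotes its image under the
bracket. Each term is independent of the order of $h_1$ and $h_2$.

The use of Frobenius in the next proof is a simple case of a method of
P.~Deligne (\cite{Del}, 5.3; see also \cite{Pri}).

\begin{thm}\label{lie}
The Lie algebra $\fg$ is the completion of the graded Lie algebra generated by
$H^1(Y)^\vee$ subject to the relations
\[
\omega_x=0\quad(x\in\XX_0),\qquad
R(h,\varepsilon)=0\quad(\operatorname{rk}h=2,\ \varepsilon\in E_h^\vee).
\]
\end{thm}

\begin{proof}
The curve $C$ has $q^3+1$ points over $\kappa$, which is the Weil bound. So
the $q^2$-Frobenius acts on $H^1(C)$ by the scalar $-q$. By proposition
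\ref{cohY}, it acts on $H^1(Y)$ by the same scalar. It fixes $U_0$, hence
induces an automorphism of $\fg$. This automorphism acts on the spaces
$\gr^n\fg$ by pairwise distinct scalars. Its eigenspaces therefore identify
$\fg$ with the completion of $\gr\fg$.

An element of $\bigwedge^2H^1(Y)$ defines a central extension of $\gr^1\fg$.
Its cup product is the obstruction to lifting the homomorphism
$G\to\gr^1\fg$ to this extension. So the space of relations of degree two in
$\gr\fg$ is the image of the transposed cup product
\[
H^2(Y)^\vee\longrightarrow\textstyle\bigwedge^2H^1(Y)^\vee.
\]
By proposition \ref{cohY}, this map is injective. Its source is the sum of the
$H^2(C_x)^\vee$ and of the $E_h^\vee$ with $h$ of rank two. The former map to
the lines spanned by the $\omega_x$, and the latter map to the
$R(h,\varepsilon)$.

We have found $r$ independent relations of degree two. By theorem
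\ref{presentation}, $\fg$ has a presentation with $\gamma m$ generators and
$r$ relations, namely the logarithms of those of $G$. So a minimal graded
presentation has no relation of higher degree.
\end{proof}

\begin{rem}
Each sum $R(h,\varepsilon)$ has $\gamma/2$ terms. For $q=2$ there is a single
term, and the relation says that $E_{h_1}^\vee$ commutes with $E_{h_2}^\vee$.
This explains why $q=2$ is exceptional.
\end{rem}

\subsection{Main theorem}

A pro-$\ell$ group is called \emph{Golod--Shafarevich} here if its minimal
numbers $n$ of generators and $r$ of relations satisfy $r<n^2/4$. Parts (1),
(3) and (5) of the theorem in the introduction are proposition
\ref{generation} with corollary \ref{product}, theorem \ref{presentation}, and
theorem \ref{kahler}. It remains to prove (2) and (4).

\begin{thm}\label{main}
Let $d\geq2$.
\begin{enumerate}
\item If $q=2$, then $\Phi$ is an isomorphism and
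$\pi\simeq\prod_{\ell'\neq2}\ZZ_{\ell'}^{2m}$.
\item If $q\geq3$, then $G$ is a Golod--Shafarevich group, it maps onto a free
pro-$\ell$ group of rank $\gamma/2\geq3$, and the kernel of $\Phi$ is
infinite.
\end{enumerate}
\end{thm}

\begin{proof}
Let $q=2$. Then $C$ is an elliptic curve of $2$-rank zero, so
$\pi_1(C)=\prod_{\ell'\neq2}\ZZ_{\ell'}^2$.

Assume first that $d=2$. The Fermat cubic threefold is smooth over the Witt
vectors of $k$. Its Fano scheme is the zero locus of a section of a vector
bundle of rank four on a Grassmannian of relative dimension six. The special
fibre $Y$ is smooth of dimension two, so this Fano scheme is smooth and
projective. Specialization of fundamental groups is surjective (\cite{SGA1},
X.2.3). By theorem \ref{collino}, the commutator subgroup of $\pi$ is central,
of order at most two. So $\pi$ is nilpotent, and it is the product of its
Sylow subgroups. By proposition \ref{generation}, it is generated by subgroups
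of order prime to two. Its Sylow $2$-subgroup is therefore trivial, and $\pi$
is abelian.

For general $d$, let $x\neq y$ be in $\XX_0$. The curves $C_x$ and $C_y$ lie
in $Y_{x\cap y}\simeq Y_2$, so their fundamental groups commute in $\pi$. We
get a surjection $\prod_{x\in\XX_0}\pi_1(C_x)\to\pi$. Its composite with
$\Phi$ is an isomorphism by corollary \ref{product}. This proves (1).

Let $q\geq3$. Then $\gamma\geq6$, and
\[
4r=4\gamma m^2-4(\gamma-1)m<(\gamma m)^2.
\]
So $G$ is Golod--Shafarevich by theorem \ref{presentation}. By corollary
\ref{product}, it maps onto the maximal pro-$\ell$ quotient of $\pi_1(C)$.
This is the pro-$\ell$ completion of a surface group of genus $\gamma/2$
(\cite{SGA1}, X.3.10), which has a free quotient of rank $\gamma/2$.

Finally, if the kernel of $\Phi$ were finite, $\Phi$ would induce an
isomorphism of unipotent completions. By theorem \ref{lie}, the space
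$\gr^2\fg$ has dimension $\binom{\gamma m}{2}-r$. For the product of $m$
surface groups, the corresponding dimension is
$m\left(\binom{\gamma}{2}-1\right)$. The difference is
\[
\binom m2\gamma(\gamma-2)>0,
\]
so the kernel of $\Phi$ is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cat}
F.~Catanese.
Moduli and classification of irregular Kaehler manifolds (and algebraic
varieties) with Albanese general type fibrations.
\emph{Invent. Math.}, 104:263--289, 1991.

\bibitem{Cheng}
R.~Cheng.
$q$-bic hypersurfaces and their Fano schemes.
arXiv:2307.06160, 2023.

\bibitem{Col}
A.~Collino.
The fundamental group of the Fano surface I, II.
In \emph{Algebraic threefolds (Varenna, 1981)}, volume 947 of \emph{Lecture
Notes in Math.} Springer, 1982.

\bibitem{SGA45}
P.~Deligne.
\emph{Cohomologie \'etale (SGA $4\frac12$)}, volume 569 of \emph{Lecture Notes
in Math.} Springer, 1977.

\bibitem{Del}
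P.~Deligne.
La conjecture de Weil II.
\emph{Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem{DPS}
A.~Dimca, \c{S}.~Papadima and A.~Suciu.
Topology and geometry of cohomology jump loci.
\emph{Duke Math. J.}, 148:405--457, 2009.

\bibitem{vDdB}
R.~van Dobben de Bruyn.
A variety that cannot be dominated by one that lifts.
\emph{Duke Math. J.}, 170, 2021.

\bibitem{ESS}
H.~Esnault, V.~Srinivas and J.~Stix.
An obstruction to lifting to characteristic $0$.
\emph{Algebr. Geom.}, 10, 2023.

\bibitem{SGA1}
A.~Grothendieck.
\emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, volume 224 of
\emph{Lecture Notes in Math.} Springer, 1971.

\bibitem{Har}
R.~Hartshorne.
\emph{Algebraic geometry}, volume 52 of \emph{Graduate Texts in Math.}
Springer, 1977.

\bibitem{Lus}
G.~Lusztig.
Coxeter orbits and eigenspaces of Frobenius.
\emph{Invent. Math.}, 38:101--159, 1976.

\bibitem{Mul}
J.~Muller.
Cohomology of the Bruhat--Tits strata in the unramified unitary Rapoport--Zink
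space of signature $(1,n-1)$.
\emph{Nagoya Math. J.}, 250, 2023.

\bibitem{Orl}
S.~Orlik.
The fundamental group of period domains over finite fields.
arXiv:0711.3728, 2007.

\bibitem{Pri}
J.~P.~Pridham.
Weight decompositions on \'etale fundamental groups.
\emph{Amer. J. Math.}, 131, 2009.

\bibitem{Ser}
J.-P.~Serre.
\emph{Galois cohomology}. Springer, 1997.

\bibitem{VW}
I.~Vollaard and T.~Wedhorn.
The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II.
\emph{Invent. Math.}, 184:591--627, 2011.

\end{thebibliography}

\end{document}
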